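\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,float}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\alg}{\leq_{\mathrm{alg}}}

\begin{document}
\title{Primitivity Testing in Free Group Algebras via Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field, $F$ a free group of finite rank, and $M\leq N$
finitely generated submodules of $K[F]^m$. Seidel, Ernst-West and Puder
showed how to compute the smallest free factor of $N$ containing $M$,
and hence how to decide whether the extension is free and whether it is
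algebraic. Their proof combines a matrix duality with Rosenmann's
Gr\"obner basis algorithm.

We give a short, self-contained proof which uses neither. The free
factor is found by shrinking a finite-dimensional vector space, much as
one prunes the leaves of a Stallings graph. The algorithm needs only
Gaussian elimination over $K$, and performs polynomially many field
operations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a free group of finite rank $r\geq1$, let $K$ be a field, and
let $\A=K[F]$. By a theorem of Cohn and Lewin \cite{Coh64,Lew69}, every
submodule of a free $\A$-module is free. Many questions about subgroups
of $F$ therefore have counterparts for submodules of $\A^m$. One of them
is to recognize the elements that belong to a basis, a problem which
Whitehead \cite{Whi36} solved for free groups. For free group algebras,
a special case was settled in \cite[Cor.~5.3]{EPS24}, and the general
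case by Seidel, Ernst-West and Puder \cite{SEP25}. The purpose of this
paper is to give a simpler proof of their theorem.

\subsection{Free and Algebraic Extensions}

We use the terminology of \cite{SEP25}.

\begin{defn}
Let $M\leq N$ be free $\A$-modules.
\begin{enumerate}
\item $M$ is a \emph{free factor} of $N$, written $M\leq_*N$, if some
basis of $N$ contains a basis of $M$. The members of bases of $N$ are
its \emph{primitive} elements.
\item The extension is \emph{algebraic}, written $M\alg N$, if the only
free factor of $N$ containing $M$ is $N$.
\item An \emph{algebraic closure} of $M\leq N$ is a module $L$ with
$M\alg L\leq_*N$.
\end{enumerate}
\end{defn}

For finitely generated modules the algebraic closure exists and is
unique, as our proof will also show. In statements about algorithms,
modules are given by finite generating sets and, as in \cite{SEP25},
the operations of $K$ are assumed to be computable.

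\begin{thm}[{\cite[Thm.~1.2]{SEP25}}]\label{thm:main}
There are algorithms which, given finitely generated submodules
$M\leq N$ of $\A^m$, compute the algebraic closure of $M\leq N$, decide
whether $M\alg N$, and decide whether $M\leq_*N$.
\end{thm}

Since $\A$ has no zero divisors, $f\in N$ is primitive exactly when
$f\neq0$ and $f\A\leq_*N$. So the theorem includes a primitivity test.

\subsection{The Algebraic Closure via Pruning}

Fix a basis of $F$, and call its elements and their inverses
\emph{letters}. A \emph{subtree} is a set $S\subseteq F$ which contains
$1$ and is closed under taking prefixes of reduced words. For
$N\leq\A^m$, let $N|_S$ be the $K$-space of elements of $N$ all of whose
coordinates are supported on $S$. For a $K$-subspace $V$ of a right
$\A$-module and a letter $x$, put
\[
V_x=\{v\in V: vx\in V\},\qquad\text{so that}\qquad V_x\,x=V_{x^{-1}}.
\]

\begin{thm}[\textbf{Algebraic closure via pruning}]\label{thm:prune}
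Let $S$ be a finite subtree, and let $M\leq N$ be submodules of $\A^m$,
both generated by elements supported on $S$. Put $U=M|_S$. Starting from
$C=N|_S$, make the replacement
\[
C\ \longleftarrow\ U+\sum_{y\neq x}C_y
\]
as long as there is a letter $x$ for which it changes $C$. (The sum is
over all letters $y$ other than $x$.) The process stops after at most
$m|S|$ steps, and the final space $C$ generates the unique algebraic
closure of $M\leq N$.
\end{thm}

It may help to picture $C$ as the vertex set of a labeled graph, and
$C_y$ as the set of vertices with an outgoing $y$-edge. A step then
deletes the vertices outside $U$ which are isolated or hang by a single
$x$-edge. The proof does not rely on this picture.

\subsection{Relation to Earlier Work}

The proof in \cite{SEP25} identifies the algebraic closure with a double
dual, for a duality attached to a matrix. To compute duals it invokes
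Rosenmann's algorithm \cite{Ros93}, extended so as to record
coefficients; a full treatment of this extension is given by Seidel
\cite{Sei25}. Submodules of $\A^m$ are handled by embedding $\A^m$ in
$\A$ when $r\geq2$, and by matrix normal forms when $r=1$. We replace
all of this by four short lemmas, valid for all $r$ and $m$, and we
obtain a polynomial bound on the number of field operations.

Several ingredients have precedents. Restricting a submodule to a
subtree and exposing one vertex at a time is the method of Ernst-West,
Puder and Seidel \cite[Sec.~3]{EPS24}, which descends from Lewin's
Schreier technique \cite{Lew69}. Describing the closure by homomorphisms
to $\A$, and exhibiting it as a retract, are ideas used in
\cite[Sec.~2--3]{SEP25}, the latter following Umirbaev \cite{Umi96}.
Lemma \ref{lem:core} examines an extreme point of a support, as
Hog-Angeloni does in \cite{HA90}. Lemma \ref{lem:restrict} is a linear
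form of Stallings folding \cite{Sta83} and of M.~Hall's completion of
partial permutations \cite{Hal49}, in the spirit of vector enumeration
\cite{Lin93}. What we believe to be new is Theorem \ref{thm:prune}, and
the use of a single extension lemma to prove it and to make it
effective.\footnote{Shomroni \cite{Sho26} cites a forthcoming paper of
Ernst-West and Puder on related questions. We have not seen it and
cannot rule out an overlap.}

\subsection{Paper Organization and Notation}

Section \ref{sec:partial} proves the extension lemma. Section
\ref{sec:prune} proves Theorem \ref{thm:prune}, and Section
\ref{sec:alg} deduces Theorem \ref{thm:main}. Section \ref{sec:bases}
contains two complements.

Modules are right modules; the anti-automorphism of $\A$ induced by
$g\mapsto g^{-1}$ transfers everything to left modules. The words
\emph{subspace} and \emph{linear} refer to $K$, and $V\A$ is the
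submodule generated by $V$.

We use the Cohn--Lewin theorem only to know that, in a finitely
generated submodule of $\A^m$, the free factors are the same as the
direct summands. The case needed for this is reproved in Proposition
\ref{prop:basis}, so the proof of Theorem \ref{thm:main} depends on no
outside result.

\section{Extending Partial Homomorphisms}\label{sec:partial}

\begin{defn}
Let $V$ be a subspace of an $\A$-module and let $P$ be an $\A$-module.
A linear map $f\colon V\to P$ is a \emph{partial homomorphism} if
\[
f(vx)=f(v)x\qquad\text{for every letter $x$ and every }v\in V_x.
\]
\end{defn}

Since $V_x\,x=V_{x^{-1}}$, the condition for $x$ is equivalent to the
condition for $x^{-1}$. If $V$ is a submodule, partial homomorphisms on
$V$ are just module homomorphisms.

\begin{lem}[\textbf{Extension lemma}]\label{lem:extend}
Let $W\subseteq V$ be subspaces of an $\A$-module, and let $x$ be a
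letter such that $V_y\subseteq W$ for all letters $y\neq x$. Then every
partial homomorphism $f\colon W\to P$ extends to a partial homomorphism
$V\to P$.
\end{lem}

\begin{proof}
If $v\in V_x$ then $vx\in V_{x^{-1}}\subseteq W$. Hence
$v\mapsto f(vx)x^{-1}$ is a linear map on $V_x$, and it agrees with $f$
on $W\cap V_x=W_x$. The two maps define a linear map on $W+V_x$, which
we extend linearly to $V$ in an arbitrary way.

The result satisfies the condition for $x$ by construction, and so also
for $x^{-1}$. For any other letter $y$, both $V_y$ and
$V_y\,y=V_{y^{-1}}$ lie in $W$, so the condition is inherited from $f$.
\end{proof}

\begin{lem}\label{lem:tree}
Let $N\leq\A^m$ and let $S$ be a finite subtree. Every partial
homomorphism $N|_S\to P$ extends to a module homomorphism $N\to P$.
\end{lem}

\begin{proof}
List $F\setminus S$ as $g_1,g_2,\ldots$ in order of non-decreasing
length. Each $S_n=S\cup\{g_1,\ldots,g_n\}$ is a subtree. Fix $n\geq1$,
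and let $x^{-1}$ be the last letter of $g_n$. For a letter $y\neq x$,
the reduced word $g_ny$ has $g_n\notin S_{n-1}$ as a proper prefix, so
$g_ny\notin S_n$. Thus, if $v$ and $vy$ are both supported on $S_n$,
then $g_n$ does not occur in $v$. In other words,
\[
\left(N|_{S_n}\right)_y\subseteq N|_{S_{n-1}}\qquad\text{for all }y\neq x.
\]
By Lemma \ref{lem:extend}, the given map extends successively to
$N|_{S_1},N|_{S_2},\ldots$. The union of these extensions is a partial
homomorphism on $N$, that is, a module homomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:prune}}\label{sec:prune}

The lemmas above will show that pruning leads to a free factor. The next
one will show that pruning does not stop too early.

\begin{lem}\label{lem:core}
Let $U\subseteq C$ be finite-dimensional subspaces of $\A^m$ such that
$C=U+\sum_{y\neq x}C_y$ for every letter $x$. Then every module
homomorphism $\varphi\colon C\A\to\A$ which vanishes on $U$ is zero.
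\end{lem}

\begin{proof}
Suppose that $\varphi(C)\neq0$. Finitely many words occur in elements of
$\varphi(C)$; let $g$ be a longest one. Choose a letter $x$ such that
$gy$ is longer than $g$ for every letter $y\neq x$. For such $y$ and for
$c\in C_y$, the coefficient of $g$ in $\varphi(c)$ is the coefficient of
$gy$ in $\varphi(c)y=\varphi(cy)\in\varphi(C)$, which is zero. Hence $g$
occurs in no element of $\sum_{y\neq x}\varphi(C_y)=\varphi(C)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prune}]
We have $U\subseteq C$ throughout, so every step shrinks $C$, and there
are at most $\dim N|_S\leq m|S|$ steps. Let $C$ be the final space and
put $L=C\A$. Then $M=U\A\leq L\leq N$.

The inclusion $C\to L$ is a partial homomorphism. Going through the
steps in reverse, extend it to $N|_S$ by Lemma \ref{lem:extend}, and
then to a module homomorphism $\tau\colon N\to L$ by Lemma
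\ref{lem:tree}. As $\tau$ fixes $C$ pointwise, it is a retraction onto
$L$. Therefore $L\leq_*N$.

Now let $M\leq L'\leq_*N$. Then $L'$ is the common kernel of some
coordinate maps $N\to\A$, for a suitable basis of $N$. These maps vanish
on $U$, hence on $L$ by Lemma \ref{lem:core}. So $L\leq L'$: the module
$L$ is the smallest free factor of $N$ containing $M$. Since free
factors of $L$ are free factors of $N$, it follows that $M\alg L$.
Finally, if $M\alg L'\leq_*N$, then $\tau$ retracts $L'$ onto $L$, which
forces $L'=L$.
\end{proof}

\section{The Algorithms}\label{sec:alg}

It remains to compute $M|_S$ and $N|_S$ from generators. Fix a finite
subtree $S$ and write $E=\A^m|_S$, a space of dimension $m|S|$.

\begin{algorithm}[H]
\caption{Restrict}\label{alg:restrict}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A subspace $W\subseteq E$.
\Statex \textbf{Output:} The subspace $(W\A)|_S$.
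\State $V\gets W$
\While{some letter $x$ has $Vx\cap E\not\subseteq V$}
\State $V\gets V+(Vx\cap E)$
\EndWhile
\State \Return $V$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:restrict}
Algorithm \ref{alg:restrict} returns $(W\A)|_S$ after at most $m|S|$
iterations.
\end{lem}

\begin{proof}
Each iteration enlarges $V$ inside $(W\A)|_S\subseteq E$. This gives the
bound and one inclusion. Let $V$ be the output, and let
$\pi\colon E\to P=E/V$ be the quotient map.

Let $x$ belong to the basis of $F$. Multiplication by $x$ is a linear
isomorphism $E_x\to E_{x^{-1}}$. By the stopping condition for $x$ and
$x^{-1}$, it maps $V\cap E_x$ onto $V\cap E_{x^{-1}}$. It therefore
induces an isomorphism $\pi(E_x)\to\pi(E_{x^{-1}})$, which extends to a
linear automorphism of the finite-dimensional space $P$.

As $F$ is free, these automorphisms make $P$ an $\A$-module, and $\pi$
is then a partial homomorphism. By Lemma \ref{lem:tree}, $\pi$ extends
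to a module homomorphism $\A^m\to P$. Its kernel is a submodule which
contains $W$ and meets $E$ in $V$. Hence $(W\A)|_S\subseteq V$.
\end{proof}

\begin{algorithm}[H]
\caption{Closure-And-Tests}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Finite generating sets $G_M,G_N$ of submodules
$M\leq N$ of $\A^m$.
\Statex \textbf{Output:} Generators of the algebraic closure, and the
answers to both tests.
\State $S\gets$ the set consisting of $1$ and all prefixes of words
occurring in $G_M\cup G_N$
\State $U\gets\text{Restrict}(\operatorname{span}G_M)$,\quad
$V\gets\text{Restrict}(\operatorname{span}G_N)$,\quad $C\gets V$
\While{some letter $x$ has $U+\sum_{y\neq x}C_y\neq C$}
\State $C\gets U+\sum_{y\neq x}C_y$
\EndWhile
\State output a linear basis of $C$
\State declare $M\leq_*N$ if and only if $C=U$
\State declare $M\alg N$ if and only if $\text{Restrict}(C)=V$
\end{algorithmic}
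\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm \ref{alg:main}. By Lemma \ref{lem:restrict}, $U=M|_S$ and
$V=N|_S$. By Theorem \ref{thm:prune}, $L=C\A$ is the algebraic closure,
and it is the smallest free factor of $N$ containing $M$.

Thus $M\leq_*N$ if and only if $L=M$. Since $U\subseteq C\subseteq E$,
this means $C=U$. Similarly, $M\alg N$ if and only if $L=N$. Since $V$
generates $N$, this means $L|_S=V$, and $L|_S$ is the output of
$\text{Restrict}(C)$.

Every step forms sums and intersections of explicit subspaces of
$E+\sum_xEx$, or compares them, and so is carried out by Gaussian
elimination.
\end{proof}

\begin{rem}
The space $E+\sum_xEx$ has dimension at most $(2r+1)m|S|$, and each loop
runs at most $m|S|$ times. Also, $|S|-1$ is at most the total length of
the words in the input. The number of field operations is therefore
polynomial in $r$, $m$ and the size of the input. Over a fixed finite
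field this is a polynomial-time algorithm; over infinite fields we make
no claim about the growth of coefficients.
\end{rem}

\begin{example}
Let $F=\langle a,b\rangle$ and $N=(a-1)\A+(b-1)\A$. This is the
augmentation ideal, so $N|_S$ consists of the elements supported on $S$
whose coefficients sum to zero.
\begin{enumerate}
\item Let $M=(a^2-1)\A$. Then $S=\{1,a,a^2,b\}$ and $U=K(a^2-1)$.
Initially $C_a=K(a-1)$, $C_{a^{-1}}=K(a^2-a)$ and $C_{b^{\pm1}}=0$. The
step with $x=b$ gives $C=\operatorname{span}\{a-1,a^2-a\}$. Now
$C=U+C_a=U+C_{a^{-1}}$, so the process stops. The closure is $(a-1)\A$.
\item Let $M=(ab-1)\A$. Then $S=\{1,a,b,ab\}$ and $U=K(ab-1)$.
Initially $C_b=K(a-1)$, $C_{b^{-1}}=K(ab-b)$ and $C_{a^{\pm1}}=0$. The
step with $x=b$ gives $C=\operatorname{span}\{ab-1,ab-b\}$. Now every
$C_y$ is zero, and the next step gives $C=U$. So $ab-1$ is primitive in
$N$.
\end{enumerate}
\end{example}

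\section{Bases and Duality}\label{sec:bases}

\subsection{Bases from Pruning}

Let $N|_S=C^0\supsetneq\cdots\supsetneq C^k$ be the spaces arising in
Theorem \ref{thm:prune}, so that $L=C^k\A$. Continue pruning with $0$ in
place of $U$, obtaining $C^k\supsetneq\cdots\supsetneq C^n$, until no
step changes the space. If the step from $C^{i-1}$ to $C^i$ uses the
letter $x$, let $B_i$ be a linear basis of a complement of
$C^i+(C^{i-1})_x$ in $C^{i-1}$.

\begin{prop}\label{prop:basis}
The set $B=B_1\cup\cdots\cup B_n$ is an $\A$-basis of $N$, and its
subset $B_{k+1}\cup\cdots\cup B_n$ is an $\A$-basis of $L$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:core} with $U=0$, all coordinate maps $\A^m\to\A$
vanish on $C^n$, so $C^n=0$. At the $i$-th step we have
$(C^{i-1})_x\subseteq C^ix^{-1}$, and hence $C^{i-1}\A=C^i\A+B_i\A$. So
the two sets generate $N$ and $L$.

In the proof of Lemma \ref{lem:extend}, applied to
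$C^i\subseteq C^{i-1}$, the values on $B_i$ can be chosen freely.
Ascending from $C^n=0$ to $C^0$ and applying Lemma \ref{lem:tree}, we
see that every function $B\to\A$ extends to a module homomorphism
$N\to\A$. Taking the indicator functions of single elements shows that
$B$ is $\A$-independent.
\end{proof}

This proof does not use the Cohn--Lewin theorem. With $M=0$, it shows
that every finitely generated submodule of $\A^m$ is free, which is all
we took from that theorem. It also shows that generators supported on a
finite subtree can be replaced by a basis supported on the same subtree,
as was first proved in \cite[Thm.~3.8]{EPS24}.

\subsection{Comparison with the Duality}

The duality of \cite{SEP25} is not needed above, but it holds over any
free ideal ring $R$ and has other uses. We note that the formula for the
closure \cite[Thm.~1.3]{SEP25} also has a short proof in terms of
homomorphisms to $R$.

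Let $Q$ be a matrix with columns $q_1,\ldots,q_t\in R^m$, generating
$M$, and let $M\leq N\leq R^m$. Choose a finitely generated free factor
$L$ of $N$ containing $M$, and write $Q=GH$, where the columns of $G$
form a basis of $L$. The dual $N^{*Q}$ is defined as the row space of
$H$; duals of modules containing the rows of $Q$ are defined
symmetrically. The rows of $H$ list the values of the coordinate maps of
$L$ on the $q_j$, so
\[
N^{*Q}=\left\{\left(\varphi(q_1),\ldots,\varphi(q_t)\right):
\varphi\in\operatorname{Hom}_R(N,R)\right\},
\]
whatever the choices. Take $L$ of least rank, so that $M\alg L\leq_*N$.
A dependence among the rows of $H$ would give a nonzero homomorphism
$L\to R$ vanishing on $M$. Its image would be free, and so its kernel
would be a free factor of smaller rank containing $M$. Hence the rows of
$H$ form a basis of $N^{*Q}$. The equation $Q=GH$, read from the other
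side, now gives $(N^{*Q})^{*Q}=L$.

\end{document}
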